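\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\jy{\langle y\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A short proof of blow-up for the damped NLS equation]
{A short proof of singularity formation for the slightly supercritical
NLS equation with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli and Shakarov showed that a weak nonlinear damping does not prevent
stable self-similar blow-up for the slightly mass-supercritical NLS equation.
We give a short proof of their theorem, with wider ranges for the damping
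exponent and coefficient. The solution is compared directly with the
mass-critical ground state. No self-similar profile, radiation field or
Lyapunov functional is constructed: a compactness argument and unique
continuation take their place. Like the original proof, ours uses the spectral
property of Merle and Rapha\"el, which is known in dimensions $d\le10$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the damped NLS equation
\begin{equation}\label{main}
 i\partial_t\psi+\Delta\psi+|\psi|^{2\sigma_1}\psi+i\eta|\psi|^{2\sigma_2}\psi=0,
 \qquad \psi(0)=\psi_0\in H^1(\R^d),
\end{equation}
with $\eta\ge0$. The question is whether an arbitrarily weak damping can stop
the collapse that occurs for $\eta=0$ and $\sigma_1\ge 2/d$. It can when
$\sigma_2>\sigma_1$ \cite{ACS}, and when $\sigma_1=\sigma_2=2/d$ \cite{Da}.
Antonelli and Shakarov \cite{AS} proved that it cannot when $\sigma_1$ is
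slightly larger than $2/d$, even for $\sigma_2=\sigma_1$ if $d\le3$.

Their proof adapts the analysis of the undamped equation by Merle, Rapha\"el
and Szeftel \cite{MRS}. It requires approximate self-similar profiles, their
exponentially small radiation, two virial estimates, a Lyapunov functional and
a Strichartz estimate in a fractional Sobolev space. For $\eta=0$ there is a
second route, through the exact profiles of \cite{BMR} and their spectral
analysis \cite{Li}. We use neither.

Set
\[
 s_c=\frac d2-\frac1{\sigma_1},\qquad
 \sigma_{2,max}=\begin{cases}\sigma_1,& d\le3,\\
 \frac2{d-2}-\sigma_1,& d\ge4.\end{cases}
\]
Throughout, $d$ is a dimension in which the spectral property
(Proposition~\ref{SP}) holds. This includes $1\le d\le10$. The theorem in
\cite{AS} is worded without a restriction on $d$, but its proof rests on the
same property. For $d\ge11$ the result is conditional, both there and here.

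\begin{theorem}\label{thm1}
There are $\sigma_{crit}>2/d$ and a nonempty open set
$\mathcal O\subset H^1(\R^d)$ with the following property. If
\begin{equation}\label{range}
 2/d<\sigma_1<\sigma_{crit},\qquad 0\le\sigma_2\le\sigma_{2,max},
 \qquad 0\le\eta\le s_c^2,
\end{equation}
and $\psi_0\in\mathcal O$, then the solution of \eqref{main} has a finite
lifespan $T_{max}$, and $\|\nabla\psi(t)\|_{L^2}\to\infty$ as $t\to T_{max}$.
\end{theorem}

In \cite{AS} it is assumed in addition that $\sigma_2>s_c\sigma_1$ and
$\eta\le s_c^3$.

\subsection{Singularity formation}
Let $Q$ be the mass-critical ground state, that is, the positive radial $H^1$
solution of $\Delta Q-Q+Q^{1+4/d}=0$. We prove the following more precise
statement.

\begin{theorem}\label{thm2}
For every small $\delta>0$, one can choose $\sigma_{crit}$ and $\mathcal O$ in
Theorem~\ref{thm1} so that, on $[0,T_{max})$,
\[
 \psi(t,x)=\lambda(t)^{-1/\sigma_1}e^{i\gamma(t)}
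 (Q+\zeta(t))\Big(\frac{x-z(t)}{\lambda(t)}\Big),\qquad
 \|\nabla\zeta(t)\|_{L^2}\le C\delta .
\]
The parameters are $C^1$, the center $z(t)$ converges as $t\to T_{max}$, and
\[
 c\sqrt{s_c}\,(T_{max}-t)\le\lambda(t)^2\le C(T_{max}-t).
\]
Here $c,C>0$ depend only on $d$. In particular
$\|\nabla\psi(t)\|_{L^2}^2\sim(T_{max}-t)^{-(1-s_c)}$, with constants depending
on $s_c$.
\end{theorem}

The ground state of exponent $\sigma_1$ tends to $Q$ in $H^1$ as $s_c\to0$, so
it may replace $Q$ in this statement, as in \cite[Theorem 1.2]{AS}. We do not
recover the asymptotic value, as $s_c\to0$, of the constant in the blow-up
rate, which is identified in \cite{MRS,AS}.

As long as the rescaled solution stays near $Q$, the local virial law of Merle
and Rapha\"el \cite{MR05} forces $\lambda$ to shrink at a self-similar rate,
and then a weak damping has little effect on the energy. The difficulty is to
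stay near $Q$, because each halving of $\lambda$ multiplies the rescaled mass
by $2^{2s_c}$. In \cite{MRS,AS} this gain is balanced against a computed loss
by radiation. We replace that computation by two observations.
\begin{enumerate}
\item The solution cannot remain at a fixed distance from $Q$ for a long
rescaled time. Otherwise, letting $s_c\to0$, we would obtain a solution of the
undamped mass-critical equation that blows up at the self-similar rate, and
there is no such solution.
\item During a bounded rescaled time, the mass near the soliton hardly
increases. By the variational properties of $Q$, a solution that starts very
close to $Q$ therefore stays close during that time.
\end{enumerate}
The waves left behind are controlled in a critical Besov norm, by integrating
the equation in time at each fixed frequency.

The fact used in (1) is known. It was proved near the ground state by Merle
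and Rapha\"el \cite{MR04}, and for all $L^2$ solutions by Kwak and Kwon
\cite{KK}. We need only a simple case, which we prove in
Section~\ref{sec:crit}. The two main tools there, the pseudo-conformal
transformation and the Carleman inequality of Ionescu and Kenig \cite{IK}, are
also those of \cite{KK}. No lemma from \cite{AS}, \cite{MRS} or \cite{KK} is
assumed.

\section{Preliminaries}

We write $\sigma=\sigma_1$, $s=s_c$, $p=2\sigma+1$ and $p_0=1+4/d$. Thus
$d\sigma-2=2s\sigma$ and $p-p_0=O(s)$. For small $s$, \eqref{range} implies
$\sigma_2\le\sigma$, and also $\sigma+\sigma_2\le2/(d-2)$ if $d\ge3$. The
constants $c,C>0$ depend only on $d$. We set $(f,g)=\re\int f\bar g$ and
$\|f\|=\|f\|_{L^2}$, and write $f=f_1+if_2$ for the real and imaginary parts
of a perturbation.

Problem \eqref{main} has a unique maximal solution in $C([0,T_{max});H^1)$,
and $\|\nabla\psi(t)\|\to\infty$ if $T_{max}<\infty$; see \cite{Ca,ACS}. Its
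mass $\|\psi\|^2$ is nonincreasing. The energy
$E(\psi)=\frac12\|\nabla\psi\|^2-\frac1{p+1}\int|\psi|^{p+1}$ obeys the
balance law
$\frac d{dt}E=\eta(\Delta\psi+|\psi|^{2\sigma}\psi,|\psi|^{2\sigma_2}\psi)$.
The contribution of $\Delta\psi$ is nonpositive, so
\begin{equation}\label{energy}
 E(\psi(t))\le E(\psi_0)+\eta\int_0^t\!\!\int|\psi|^{p+1+2\sigma_2}\,dx\,dt'.
\end{equation}

\subsection{Coercivity properties}
The function $Q$ is smooth, $Q\le Ce^{-|y|}$, $|\log Q|\le C\jy$ and
$|\nabla Q|+|\nabla^2Q|\le CQ$. Let $D=\frac d2+y\cdot\nabla$, which is
antisymmetric, and put $Q_1=DQ$ and $Q_2=DQ_1$. The operators
$L_+=-\Delta+1-p_0Q^{4/d}$ and $L_-=-\Delta+1-Q^{4/d}$ satisfy
\[
 L_+Q_1=-2Q,\quad L_+\nabla Q=0,\quad L_-(yQ)=-2\nabla Q,\quad
 L_-(|y|^2Q)=-4Q_1 .
\]
Moreover $(Q,Q_1)=0$, $(Q,Q_2)=-\|Q_1\|^2$, $(Q_1,|y|^2Q)=-\|yQ\|^2$ and
$E(Q)=O(s)$. Define
\begin{gather*}
 \|f\|_*^2=\int|\nabla f|^2+|f|^2e^{-|y|},\qquad
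 \mathcal W(f)=\int Q^{4/d}(p_0f_1^2+f_2^2),\\
 \mathcal H(f)=\|\nabla f\|^2+\frac2d\int Q^{4/d-1}(y\cdot\nabla Q)(p_0f_1^2+f_2^2),\\
 \Pi(f)=(f,Q)^2+(f,Q_1)^2+|(f,yQ)|^2+(f,iQ_2)^2+|(f,i\nabla Q)|^2 .
\end{gather*}
For $f\in H^1$ we have
\begin{equation}\label{hardy}
 \|\jy^{-2}f\|_{H^1}\le C\|f\|_* .
\end{equation}
This follows from Hardy's inequality if $d\ge3$, and from integration along
rays if $d\le2$.

\begin{prop}[Weinstein \cite{We}, Kwong \cite{Kw}]\label{WK}
For $f\in H^1$,
\[
 \|\nabla f\|^2+\|f\|^2-\mathcal W(f)\ge c\|f\|^2-C\,\Pi(f).
\]
\end{prop}

This restates the classical facts that $L_-\ge0$ with kernel spanned by $Q$,
and that the form of $L_+$ is nonnegative on $Q^\perp$, where it vanishes only
on the span of $Q_1$ and the $\partial_jQ$.

\begin{prop}[Spectral property]\label{SP}
Let $1\le d\le10$. For $f\in H^1$,
\[
 \mathcal H(f)\ge c\|f\|_*^2-C\big(\Pi(f)+(f,iQ_1)^2\big).
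\]
\end{prop}

This is proved in \cite{MR05} for $d=1$, and with numerical assistance in
\cite{FMR} for $2\le d\le4$ and in \cite{YRZ} for $5\le d\le10$. It is usually
stated for $f$ such that the last bracket vanishes. The general case follows
by a finite-rank projection. We use it once, in Lemma~\ref{virial}.

\subsection{Two inequalities}
The Besov norm
\[
 \|f\|_B=\sup_{r>0}\,r^{1+1/\sigma}\|e^{r^2\Delta}\nabla f\|_{L^\infty}
\]
is invariant under $f\mapsto\lambda^{1/\sigma}f(\lambda\,\cdot)$. By Young's
inequality,
\begin{equation}\label{young}
 r^{1+1/\sigma}\|e^{r^2\Delta}\nabla f\|_{L^\infty}
 \le C\min\big(r^{1-s}\|\nabla f\|,\ r^{1/\sigma-d/q}\|f\|_{L^q}\big),
 \qquad 1\le q\le\infty .
\end{equation}
In particular $\|f\|_B\le C\|f\|_{H^1}$. The following refined Sobolev
inequality is well known \cite{Le}. We recall the proof by Hedberg's method
\cite{He}, which shows that the constant is uniform in $\sigma$.

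\begin{lem}\label{sob}
For $f\in H^1$, $\ \int|f|^{p+1}\le C\|f\|_B^{2\sigma}\|\nabla f\|^2$.
\end{lem}

\begin{proof}
Let $g$ be the Hardy--Littlewood maximal function of $|\nabla f|$. Then
\[
 |\Delta e^{t\Delta}f|\le C\min\big(t^{-1/2}g,\ t^{-1-1/(2\sigma)}\|f\|_B\big).
\]
Splitting $f=-\int_0^\infty\Delta e^{t\Delta}f\,dt$ at $t=r^2$ gives
$|f|\le C(rg+r^{-1/\sigma}\|f\|_B)$. Optimizing in $r$ at each point gives
$|f|^{2\sigma+2}\le C\|f\|_B^{2\sigma}g^2$, and $\|g\|\le C\|\nabla f\|$.
\end{proof}

Next, fix a smooth concave function $\varphi$ on $\R$ with $\varphi(r)=r$ for
$r\le1$ and $\varphi$ constant for $r\ge2$. Let
$\varphi_n(x)=n\varphi(x_1/n)$. These functions are bounded above, satisfy
$\varphi_n\le x_1$, and converge to $x_1$.

\begin{prop}[{Ionescu--Kenig \cite[Theorem 2.1]{IK}}]\label{IK}
Let $q=2+4/d$. Suppose that $Z\in C([0,1];L^2)$, $Z(0)=Z(1)=0$, and
$(i\partial_t+\Delta)Z=F+G$ with $F\in L^{q'}_{t,x}$ and $G\in L^1_tL^2_x$.
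Then, for all $\beta\ge0$ and $n\ge n(\beta)$,
\[
 \|e^{\beta\varphi_n}Z\|_{L^q_{t,x}}\le
 C\big(\|e^{\beta\varphi_n}F\|_{L^{q'}_{t,x}}
 +\|e^{\beta\varphi_n}G\|_{L^1_tL^2_x}\big).
\]
\end{prop}

\section{Setting up the Bootstrap}

We use small constants
\[
 1\gg\kappa\gg\delta\gg\mu\gg\alpha\gg s,
\]
each chosen sufficiently small in terms of $d$ and the preceding ones. The
constants $c,C$ do not depend on them, nor on $\sigma_2$ and $\eta$.

\begin{defin}
$\mathcal O$ is the open ball of radius $\alpha^2$ in $H^1$ centered at
$Q+\alpha(Q+iQ_1)$.
\end{defin}

We decompose the solution as
\begin{equation}\label{deco}
 \psi(t,x)=\lambda^{-1/\sigma}e^{i\gamma}u(y),\qquad y=\frac{x-z}\lambda,\qquad
 u=e^{i\xi\cdot y}w,\qquad w=Q+\eps .
\end{equation}
The parameters $\lambda>0$, $\gamma\in\R$ and $z,\xi\in\R^d$ depend on time,
and are determined by
\begin{equation}\label{orth}
 (\eps,Q_1)=(\eps,iQ_2)=0,\qquad(\eps,yQ)=(\eps,i\nabla Q)=0 .
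\end{equation}
The parameter $\xi$ allows us to dispense with the momentum. The quantities to
be controlled are
\[
 v=e^{i\xi\cdot y}\eps,\qquad X^2=\|v\|_*^2+|\xi|^2,\qquad
 b=(\eps,iQ_1),\qquad \mathcal E=E(u)=\lambda^{2-2s}E(\psi).
\]
By \eqref{hardy}, $|b|\le CX$. We also use the rescaled time $\tau$, defined
by $d\tau=\lambda^{-2}dt$.

The matrix of scalar products of $Q_1,iQ,\partial_jQ,iy_jQ$ with
$Q_1,iQ_2,y_jQ,i\partial_jQ$ is diagonal and invertible. Up to normalization,
the Jacobian of \eqref{orth} with respect to the parameters differs from this
matrix by $O(X+s)$. So the implicit function theorem provides the
decomposition near $Q$, and continues it with $C^1$ parameters as long as
$X\le\kappa$. The center of $\mathcal O$ satisfies \eqref{orth} with trivial
parameters. Hence, for $\psi_0\in\mathcal O$,
\begin{equation}\label{init}
 \lambda(0)=1+O(\alpha^2),\quad X(0)+\|v(0)\|_B\le C\alpha,\quad
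 b(0)\ge c\alpha,\quad E(\psi_0)<0 .
\end{equation}
The last inequality follows from $E(\psi_0)=-\alpha\|Q\|^2+O(\alpha^2+s)$.

\begin{prop}\label{boot}
Let $\psi_0\in\mathcal O$. Suppose that on $I=[0,t^*]\subset[0,T_{max})$ the
decomposition exists and
\begin{equation}\label{B}
 \lambda\le2,\qquad \mathcal E\le s^{5/4},\qquad \|v\|_B\le\kappa,\qquad X\le\delta .
\end{equation}
Then all four inequalities are strict on $I$.
\end{prop}

\section{Estimates on the Modulation Parameters}\label{sec:mod}

In this section we assume \eqref{B} on $I$. Substituting \eqref{deco} in
\eqref{main} gives
\begin{gather*}
 iw_\tau+\Delta w-w+|w|^{2\sigma}w
 =\mathcal Mw-i\eta\lambda^{2-2\sigma_2/\sigma}|w|^{2\sigma_2}w,\\
 \mathcal Mw=im_1(D-s)w+m_2w+im_3\cdot\nabla w+(m_4\cdot y)w,
\end{gather*}
where
\[
 m_1=\frac{\lambda_\tau}\lambda,\quad
 m_2=\gamma_\tau-1+|\xi|^2-\frac{\xi\cdot z_\tau}\lambda,\quad
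 m_3=\frac{z_\tau}\lambda-2\xi,\quad m_4=\xi_\tau-m_1\xi .
\]
We test this equation only against the functions in \eqref{orth}, their
multiples by $i$, and $i|y|^2Q$. Each such $\phi$ satisfies
$|\phi|\le C\jy^2Q$. Since $\lambda\le2$ and $\sigma_2\le\sigma$,
\begin{equation}\label{test}
 \frac d{d\tau}(\eps,i\phi)=(\Delta w-w+|w|^{2\sigma}w-\mathcal Mw,\phi)+O(\eta).
\end{equation}

We denote by $\mathcal R$ any quantity bounded by $C\kappa^{1/d}(X^2+s)$.
Examples are $X^{2+1/d}$, $sX$ and $\eta$. Let $k=2+1/d$ and $k'=\max(k,p)$.
Distinguishing the cases $|\eps|\le Q/2$ and $|\eps|>Q/2$, we see that the
remainders in the second-order Taylor expansions of $|w|^{2\sigma}w$ and
$|w|^{p+1}$ at $Q$ are bounded, respectively, by
\[
 C\big(Q^{p-k}|\eps|^k+Q^{p-k'}|\eps|^{k'}\big)\quad\text{and}\quad
 C\big(Q^{p+1-k}|\eps|^k+|\eps|^{p+1}\big).
\]
Here $|\eps|=|v|$ and $p+1-k'\ge\min(1,3/d)$. By \eqref{hardy}, Sobolev's
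inequality and Lemma~\ref{sob}, the first remainder tested against $\phi$ and
the integral of the second are both $\mathcal R$. Replacing $p$ by $p_0$ in
the linear and quadratic terms also costs $\mathcal R$. So does replacing
$\eps$ by $v$ in the quadratic terms, because $|v-\eps|\le|\xi||y||v|$.

\begin{lem}\label{mod}
We have $|m_1|+|m_2|\le C(X+s)$, $\ |m_3|+|m_4|\le C(X^2+s)$, and
\begin{equation}\label{scale}
 \frac d{d\tau}\Big(\log\lambda+\frac{(\eps,|y|^2Q)}{\|yQ\|^2}\Big)
 =-\frac{4b}{\|yQ\|^2}+O(X^2+s).
\end{equation}
\end{lem}

\begin{proof}
With $m=(m_1,\dots,m_4)$, the right-hand side of \eqref{test} equals
\[
 -\big(L_+\eps_1+iL_-\eps_2+im_1Q_1+m_2Q+im_3\cdot\nabla Q+(m_4\cdot y)Q,\ \phi\big)
 +O\big(X^2+s+|m|(X+s)\big).
\]
For $\phi=iQ_1,\,Q_2,\,iy_jQ,\,\partial_jQ$ the left-hand side vanishes by
\eqref{orth}. These equations form a diagonal invertible system for $m$, up to
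the error term. Hence $|m|\le C(X+s)$. In the equations for $m_3$ and $m_4$
the term linear in $\eps$ vanishes, since $L_-(yQ)=-2\nabla Q$ and
$L_+\nabla Q=0$. This gives the second bound. The choice $\phi=i|y|^2Q$ gives
\eqref{scale}.
\end{proof}

\subsection{Local virial law}
The next computation is that of \cite{MR05}, with the additional positive term
of order $s$ found in \cite{MRS}.

\begin{lem}\label{virial}
We have
\begin{gather}
 2\mathcal E=2E(Q)-2(\eps,Q)+|\xi|^2\|Q\|^2+\|\nabla v\|^2-\mathcal W(v)+\mathcal R,
 \label{Eexp}\\
 b_\tau\ge c(X^2+s)-Cb^2 .\label{vir}
\end{gather}
\end{lem}

\begin{proof}
Since $u=e^{i\xi\cdot y}Q+v$ and $(\eps,i\nabla Q)=0$,
\[
 \|\nabla u\|^2=\|\nabla Q\|^2+|\xi|^2\|Q\|^2
 +2(-\Delta Q+|\xi|^2Q,\eps)+\|\nabla v\|^2 .
\]
Expanding the potential energy and using $\Delta Q+Q^{p_0}=Q$, we get
\eqref{Eexp}.

Take $\phi=Q_1$ in \eqref{test}. By \eqref{orth} we have $(w,Q_1)=0$ and
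$(iDw,Q_1)=0$. Lemma~\ref{mod} then shows that
$(\mathcal Mw,Q_1)=\mathcal R$. Using $L_+Q_1=-2Q$, we find
\[
 b_\tau=(\Delta Q+Q^p,Q_1)+2(\eps,Q)
 +\frac2d\int Q^{4/d-1}Q_1\,(p_0v_1^2+v_2^2)+\mathcal R .
\]
The integral term equals $\mathcal W(v)+\mathcal H(v)-\|\nabla v\|^2$. An
integration by parts gives
$(\Delta Q+Q^p,Q_1)+2E(Q)=\frac{s\sigma}{\sigma+1}\int Q^{p+1}$. Adding
\eqref{Eexp}, we obtain
\[
 b_\tau=-2\mathcal E+\frac{s\sigma}{\sigma+1}\int Q^{p+1}
 +|\xi|^2\|Q\|^2+\mathcal H(v)+\mathcal R .
\]
The scalar products in Proposition~\ref{SP} change by $O(X^2)$ when $v$ is
replaced by $\eps$. By \eqref{Eexp}, $(\eps,Q)=-\mathcal E+O(X^2+s)$.
Therefore
\[
 \mathcal H(v)\ge c\|v\|_*^2-C(b^2+\mathcal E^2)+\mathcal R .
\]
Finally $|\mathcal E|\le C\kappa$, so
$-2\mathcal E-C\mathcal E^2\ge-3\max(\mathcal E,0)\ge-3s^{5/4}$. This proves
\eqref{vir} when $\kappa$ is small.
\end{proof}

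\subsection{A monotone scale}

\begin{lem}\label{ell}
On $I$ we have $b\ge c\sqrt s$ and $|z_t|\le CX/\lambda$. There is a $C^1$
function $\ell=\lambda(1+O(\delta))$ such that
\begin{equation}\label{mono}
 -C\le(\log\ell)_\tau\le-cb-X^2 .
\end{equation}
Moreover, if $0<\nu\le\frac12$ and $J\subset I$ is an interval on which
$X\ge\nu$ and $\ell$ decreases by at most a factor $2$, then
\begin{equation}\label{length}
 \int_JX\,d\tau\le C\log(1/\nu).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{vir}, $b_\tau>0$ whenever $b$ equals a small fixed multiple of
$\sqrt s$. By \eqref{init}, $b$ starts above this value, so it stays above it.
In particular $s\le CX^2$, and hence $\lambda|z_t|=|2\xi+m_3|\le CX$. Define
\[
 \log\ell=\log\lambda+\frac{(\eps,|y|^2Q)}{\|yQ\|^2}-Kb ,
\]
with $K=K(d)$ large. The upper bound in \eqref{mono} follows from
\eqref{scale} and \eqref{vir}, because $Kb^2\le CK\delta\,b$. The lower bound
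holds because $|b_\tau|\le C$ by \eqref{test}.

On $J$ we have $b+\nu\le CX$. By \eqref{vir} and \eqref{mono},
\[
 X\le\frac{CX^2}{b+\nu}\le C\big(\log(b+\nu)\big)_\tau-C'(\log\ell)_\tau .
\]
Since $\nu\le b+\nu\le1$, integration gives \eqref{length}.
\end{proof}

\section{The self-similar rate and the critical equation}\label{sec:crit}

Here solutions are understood in the sense of distributions and belong to
$L^\infty_{loc}H^1_{loc}$. If a sequence of solutions is bounded in this
space, their time derivatives are bounded in $L^\infty_{loc}H^{-1}_{loc}$. By
the Rellich and Arzel\`a--Ascoli theorems, a subsequence then converges in
$C_{loc}L^r_{loc}$ for every $r$ below the Sobolev exponent. This suffices to
pass to the limit in the equation, also when the powers vary.

\begin{prop}\label{liou}
Let $T,K>0$. There is no solution of $iu_t+\Delta u+|u|^{4/d}u=0$ on
$(-T,0)\times\R^d$ such that, for all $t\in(-T,0)$,
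\begin{equation}\label{typeI}
 \|\nabla u(t)\|\le K|t|^{-1/2},\qquad
 \int_{|x|\le K|t|^{1/2}}|u(t)|^2\,dx\ge K^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $u$ is such a solution.

\emph{Step 1: a limit whose mass all goes to one point.}
If $\chi$ is real, Lipschitz and compactly supported, then
$\frac d{dt}\|\chi u\|^2=4\int\chi\nabla\chi\cdot\im(\bar u\nabla u)$. Hence
\[
 \Big|\frac d{dt}\|\chi u\|\Big|\le2K\|\nabla\chi\|_{L^\infty}|t|^{-1/2}.
\]
It follows that $|u(t)|^2dx$ converges vaguely to a locally finite measure
$\mathfrak m$ as $t\to0$, and that
\[
 \|\chi u(t)\|\le\|\chi\|_{L^2(\mathfrak m)}+4K\|\nabla\chi\|_{L^\infty}|t|^{1/2}.
\]
So the solutions $n^{-d/2}u(t/n^2,x/n)$ are locally bounded in $H^1$. Along a
subsequence they converge to a solution $U$ on $(-\infty,0)\times\R^d$, which
satisfies \eqref{typeI} and
\[
 \|\chi U(t)\|\le\mathfrak m(\{0\})^{1/2}|\chi(0)|
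 +4K\|\nabla\chi\|_{L^\infty}|t|^{1/2}.
\]
Take $\chi=(1-|x|/R)_+$ and $\chi=\min(|x|,(R-|x|)_+)$, and let $R\to\infty$.
We find that $\|U(t)\|$ is bounded and that $\|xU(t)\|\le4K|t|^{1/2}$.

\emph{Step 2: pseudo-conformal transformation.}
The function
\[
 V(t,x)=t^{-d/2}e^{i|x|^2/4t}\,U(1-1/t,\,x/t),\qquad 0<t<1,
\]
is a nonzero solution of the same equation, with bounded mass. Writing
$h=\sqrt{t(1-t)}$, we have
\[
 \|xV(t)\|\le4Kh,\qquad\|\nabla V(t)\|\le3K/h .
\]
Given $0<a<a'$, let $\chi(x_1)\in[0,1]$ be smooth, equal to $0$ for $x_1\le a$
and to $1$ for $x_1\ge a'$. Put $Z=\chi V$. Then $\|Z(t)\|=O(h)$, so
$Z\in C([0,1];L^2)$ and $Z(0)=Z(1)=0$. With $q=2+4/d$, the
Gagliardo--Nirenberg inequality gives
\[
 \|Z(t)\|_{L^q}^q\le C\|Z\|^{4/d}\|\nabla Z\|^2=O(h^{4/d-2}),
\]
which is integrable on $(0,1)$. As $a<a'$ are arbitrary,
$V\in L^q_{t,x}(\{x_1>a\})$ for every $a>0$. Furthermore
\[
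 (i\partial_t+\Delta)Z=-|V|^{4/d}Z+G,\qquad G=2\chi'\partial_1V+\chi''V,
\]
where $G\in L^1_tL^2_x$ is supported in $\{x_1\le a'\}$.

\emph{Step 3: unique continuation.}
Let $a_*$ be the supremum of $x_1$ on the support of $V$. After a rotation we
may assume that $a_*\in(0,\infty]$. By Proposition~\ref{IK} and H\"older's
inequality,
\[
 \|e^{\beta\varphi_n}Z\|_{L^q_{t,x}}\le
 C\|V\|_{L^q_{t,x}(\{x_1>a\})}^{4/d}\|e^{\beta\varphi_n}Z\|_{L^q_{t,x}}
 +Ce^{\beta a'}\|G\|_{L^1_tL^2_x}.
\]
The left-hand side is finite. The norm of $V$ tends to $0$ as $a\uparrow a_*$,
so we can fix $0<a<a'<a_*$ such that the first term on the right is absorbed.
Letting $n\to\infty$ and then $\beta\to\infty$, we get $V=0$ for $x_1>a'$.
This contradicts $a'<a_*$.
\end{proof}

\section{Proof of the Bootstrap}

We assume \eqref{B} on $I$ and improve the four bounds in turn. The first is
immediate: $\ell$ decreases, so $\lambda\le1+C\delta<2$.

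\begin{lem}\label{lemE}
On $I$ we have $\mathcal E\le Cs^{3/2}<s^{5/4}$.
\end{lem}

\begin{proof}
By Lemma~\ref{sob}, $\|u\|_{L^{p+1}}+\|\nabla u\|\le C$. The exponent
$p+1+2\sigma_2$ is at most $2d/(d-2)$ when $d\ge3$, so
$\int|u|^{p+1+2\sigma_2}\le C$ by the Gagliardo--Nirenberg inequality. We
rescale \eqref{energy}, and use $E(\psi_0)<0$ and
$(\log\ell)_\tau\le-c\sqrt s$. This gives
\[
 E(\psi(t))\le C\eta\int_0^{\tau(t)}\ell^{2s-2}\,d\tau
 \le C\eta s^{-1/2}\ell(t)^{2s-2}.
\]
The claim follows from $\eta\le s^2$.
\end{proof}

\begin{lem}\label{lemB}
On $I$ we have $\|v\|_B\le C\delta^{1/7}<\kappa$.
\end{lem}

\begin{proof}
Let $\hat v(t,x)=\lambda^{-1/\sigma}e^{i\gamma}v(y)$, so that
$\|\hat v\|_B=\|v\|_B$. It solves
\[
 i\hat v_t+\Delta\hat v=-\lambda^{-2-1/\sigma}e^{i\gamma+i\xi\cdot y}F(y)
 -i\eta|\psi|^{2\sigma_2}\psi,\qquad
 F=|w|^{2\sigma}w-Q^{p_0}-\mathcal MQ .
\]
Let $q=(p+1)/p$. We have
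$\big||w|^{2\sigma}w-Q^p\big|\le C(Q^{p-1}|v|+|v|^p)$ and $s\le CX$. Hence
\eqref{hardy} and Lemmas~\ref{sob} and~\ref{mod} give $\|F\|_{L^q}\le CX$.

Fix $r>0$ and $t\in I$, and consider the following functions of time:
\[
 \beta=r^{1+1/\sigma}\|e^{r^2\Delta}\nabla\hat v\|_{L^\infty},\qquad\rho=\ell/r .
\]
Let $t_0$ be the last time in $[0,t]$ at which $X\le\rho^2$. By \eqref{young},
\[
 \beta(t_0)\le C\rho^{s-1}X\le CX^{1/2}\le C\sqrt\delta .
\]
If there is no such time, put $t_0=0$; then $\beta(t_0)\le C\alpha$ by
\eqref{init}. In both cases $\rho^2<X\le\delta$ on $(t_0,t]$.

On this interval we apply $r^{1+1/\sigma}e^{r^2\Delta}\nabla$ to the equation
for $\hat v$, and estimate each term in $L^\infty$, per unit of rescaled time.
\begin{itemize}
\item The Laplacian contributes
$C\lambda^2r^{-1-s}\|\nabla\hat v\|\le C\rho^{1+s}X$.
\item By \eqref{young}, $F$ contributes $C\rho^\theta X$, where
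$\theta=\frac dq-\frac1\sigma=\frac{d\sigma}{2\sigma+2}+s\ge\frac13$.
\item The damping term is bounded by $\eta(|\psi|^p+|\psi|)$, and we use
\eqref{young} in $L^q$ and in $L^2$ for the two parts. They contribute
$C\eta\rho^\theta\le C\rho^\theta X$ and
$C\eta\lambda^2r^{-s}\|\psi\|\le C\eta\ell$.
\end{itemize}
Therefore
\[
 \beta(t)\le C\sqrt\delta+C\int_{\tau(t_0)}^{\tau(t)}(\rho^{1/3}X+\eta\ell)\,d\tau .
\]
The integral of $\eta\ell$ is at most $C\eta s^{-1/2}$. On the subinterval
where $2^{-j-1}<\rho\le2^{-j}$ we have $X\ge4^{-j-1}$, so \eqref{length} gives
$\int X\,d\tau\le C(j+1)$. Only indices with $2^{-j-1}<\sqrt\delta$ occur. The
sum of $2^{-j/3}(j+1)$ over these indices is at most $C\delta^{1/7}$. Since
$r$ and $t$ are arbitrary, the lemma follows.
\end{proof}

The last bound requires the two observations of the introduction.

\begin{lem}\label{lemL}
There is $L=L(\mu)$ such that, if $s$ is small enough in terms of $\mu$, every
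subinterval of $I$ on which $X\ge\mu$ has rescaled length at most $L$.
\end{lem}

\begin{proof}
Otherwise there are parameters as in \eqref{range} with $s_n\to0$, solutions
satisfying \eqref{B}, and intervals $[t_n,t_n']$ of rescaled length at least
$n$ on which $X\ge\mu$. Rescale the $n$-th solution by the factor $\ell(t_n)$,
and translate it so that $(t_n',z(t_n'))$ becomes the origin. We obtain
solutions $\psi_n$ on intervals $[-T_n,0]$, whose damping coefficients are at
most $Cs_n^2$. By Lemma~\ref{ell}, their scales and centers satisfy
\[
 \ell_n(-T_n)=1,\quad \ell_n(0)\le e^{-\mu^2n},\quad
 c\mu^2\le-(\ell_n^2)_t\le C,\quad z_n(0)=0,\quad|(z_n)_t|\le C/\ell_n .
\]
Along a subsequence $T_n\to T\in(0,\infty)$, and
\[
 c\mu^2|t|\le\ell_n(t)^2\le C|t|+o(1),\qquad|z_n(t)|\le C\mu^{-1}|t|^{1/2}.
\]
Since $X\le\delta$, the decomposition \eqref{deco} gives
\[
 \|\nabla\psi_n\|\le C\ell_n^{s_n-1},\qquad
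 \int_{|x-z_n|\le2\ell_n}|\psi_n|^2\,dx\ge c\,\ell_n^{2s_n}.
\]
By \eqref{hardy}, the sequence $\psi_n$ is also bounded in
$L^\infty_{loc}H^1_{loc}$ on $(-T,0)\times\R^d$. A subsequence thus converges
to a solution of the undamped mass-critical equation that satisfies
\eqref{typeI} for some $K=K(\mu)$. This contradicts Proposition~\ref{liou}.
\end{proof}

\begin{lem}\label{lemX}
On $I$ we have $X\le C\mu^{1/10}<\delta$.
\end{lem}

\begin{proof}
Let $t_1\in I$ with $X(t_1)>\mu$. Since $X(0)<\mu$, there is $t_0<t_1$ with
$X(t_0)=\mu$ and $X\ge\mu$ on $[t_0,t_1]$. Put $\lambda_0=\lambda(t_0)$ and
$A=\mu^{-1/4}$. On $[t_0,t_1]$ we have $\lambda\le2\lambda_0$, and
Lemma~\ref{lemL} and \eqref{mono} give $\lambda\ge ce^{-CL}\lambda_0$.

\emph{Step 1: the mass near the soliton.}
Let
\[
 \Omega=e^{-|x-z(t)|/(2A\lambda_0)},\qquad
 M=\lambda_0^{-2s}\|\Omega\psi\|^2=(\lambda/\lambda_0)^{2s}\int\Omega^2|w|^2\,dy .
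\]
At time $t_0$ we have $\Omega\le CA^2\jy^{-2}$, so \eqref{hardy} gives
$M(t_0)^{1/2}\le\|Q\|+CA^2\mu=\|Q\|+C\mu^{1/2}$. The damping can only decrease
$M$, and therefore
\[
 \frac d{dt}\|\Omega\psi\|^2\le\frac C{A\lambda_0}
 \int\Omega^2\big(|\im(\bar\psi\nabla\psi)|+|z_t||\psi|^2\big)\,dx .
\]
In the rescaled variables the current is
\[
 \im(\bar u\nabla u)=\im(\bar u\nabla v)-\eps_2\nabla Q+\xi Q\re w .
\]
Its integral against $\Omega^2$ is at most $CX(1+\|\Omega w\|)$. Using also
$|z_t|\le CX/\lambda$, we obtain
\[
 M_\tau\le\frac CA\,\frac\lambda{\lambda_0}\,X\,(1+M).
\]
Apply \eqref{length} on each interval where $\ell$ is halved, and sum the
resulting geometric series. This gives
$\int(\lambda/\lambda_0)X\,d\tau\le C\log(1/\mu)$ over $[t_0,t_1]$. By
Gronwall's lemma,
\[
 M(t_1)\le\|Q\|^2+C\mu^{1/4}\log(1/\mu).
\]

From now on we work at time $t_1$. There $\Omega\ge\omega:=e^{-|y|/A}$, and
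$(\lambda_0/\lambda)^{2s}\le1+\mu$ if $s$ is small in terms of $L$ and $\mu$.
Hence $\|\omega w\|^2\le\|Q\|^2+C\mu^{1/5}$. We expand the square and use
$1-\omega\le|y|/A$ in the terms containing $Q$, to get
\begin{equation}\label{mass}
 2(\eps,Q)+\|\omega v\|^2\le C\mu^{1/5}.
\end{equation}

\emph{Step 2: coercivity.}
Put $Y=\mu^{1/5}+\kappa^{1/d}X^2$. By \eqref{Eexp} and
$\mathcal E\le s\le\mu$,
\begin{equation}\label{ener}
 -2(\eps,Q)+|\xi|^2\|Q\|^2+\|\nabla v\|^2-\mathcal W(v)\le CY .
\end{equation}
Inequalities \eqref{mass} and \eqref{ener} imply
$|(\eps,Q)|\le C(\mu^{1/5}+X^2)$ and $\|\omega v\|\le C$. Their sum is
\begin{equation}\label{sum}
 |\xi|^2\|Q\|^2+\|\nabla v\|^2+\|\omega v\|^2-\mathcal W(v)\le CY .
\end{equation}
Since $|\nabla\omega|\le\omega/A$, we have
$\|\nabla(\omega v)\|^2\le\|\nabla v\|^2+C/A$. Also
$\mathcal W(\omega v)=\mathcal W(v)+O(1/A)$. The scalar products in
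$\Pi(\omega v)$ differ from those in $\Pi(\eps)$ by $O(1/A+X^2)$, so
$\Pi(\omega v)\le CY$. Proposition~\ref{WK}, applied to $\omega v$, and
\eqref{sum} now give $\|\omega v\|^2\le CY$.

For $A$ large, $\mathcal W(v)+\int|v|^2e^{-|y|}\le C\|\omega v\|^2$. Using
\eqref{sum} once more, we conclude that $X^2\le CY$. Since $\kappa$ is small,
this means $X^2\le C\mu^{1/5}$.
\end{proof}

This completes the proof of Proposition~\ref{boot}.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
By \eqref{init}, the bounds \eqref{B} are strict at $t=0$. While they hold,
$\|\nabla\psi\|\sim\lambda^{s-1}$. Thus $\lambda$ is bounded below on compact
subsets of $[0,T_{max})$, and by Lemma~\ref{mod} the parameters cannot
degenerate before $T_{max}$. By Proposition~\ref{boot} and continuity,
\eqref{B} holds on all of $[0,T_{max})$. Lemma~\ref{ell} gives
\[
 c\sqrt s\le-(\ell^2)_t\le C .
\]
As $\ell>0$, it follows that $T_{max}<\infty$. Hence
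$\|\nabla\psi(t)\|\to\infty$ and $\ell(t)\to0$. Integrating from $t$ to
$T_{max}$ gives the bounds on $\lambda^2$. Then $|z_t|\le C/\lambda$ is
integrable, so $z(t)$ converges. Finally $\zeta=v+(e^{i\xi\cdot y}-1)Q$
satisfies $\|\nabla\zeta\|\le CX\le C\delta$.
\end{proof}

\section{The case $\sigma_2<\sigma_1$}

When $\sigma_2<\sigma_1$, the size of $\eta$ is irrelevant, as was also noted
in \cite{AS}. Indeed, if $\psi$ solves \eqref{main}, then
$R^{1/\sigma_1}\psi(R^2t,Rx)$ solves it with damping coefficient
$\eta R^{2-2\sigma_2/\sigma_1}$. For $R$ small this is at most $s_c^2$. So for
every $\eta>0$, and $\sigma_1,\sigma_2$ as in \eqref{range} with
$\sigma_2<\sigma_1$, all data in the open set
$\{R^{-1/\sigma_1}f(\cdot/R):f\in\mathcal O\}$ blow up in finite time at the
self-similar rate.

\end{document}
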